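\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{uthm}{Theorem}
\newtheorem*{ucor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\MSpin}{\mathit{MSpin}}
\newcommand{\BSpin}{\mathit{BSpin}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\uA}{\underline{\mathcal A}}
\newcommand{\cov}[1]{\langle #1\rangle}

\title[The twisted Anderson--Brown--Peterson splitting]
{A short proof of the twisted Anderson--Brown--Peterson splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Hebestreit and Joachim's splitting of the twisted
$Spin$-cobordism spectrum and of their computation of its mod $2$ cohomology.
Both are deduced from their untwisted counterparts by means of one map, which
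exists for reasons of connectivity. The argument also determines the cohomology
of all connective covers of twisted real $K$-theory, confirming their conjecture
for the two cases they left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The surgery theorem of Gromov and Lawson \cite{GL} turns the existence of a
metric of positive scalar curvature on a closed manifold of dimension at least
five into a cobordism problem. For spin manifolds, Stolz' work on this problem
\cite{St} draws on the $2$-local splitting of $\MSpin$ found by Anderson, Brown
and Peterson \cite{ABP}. If only the universal cover is spin, the role of
$\MSpin$ is taken by a spectrum $\MSpin_K$ parametrised over
\[K=K(\Z/2,1)\times K(\Z/2,2).\]
Hebestreit and Joachim extended the splitting to this spectrum
\cite[5.2.4]{HJ}, and the aim of this note is a simpler proof of their theorem.

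To state it, let $ko_K\cov n$ be the fibrewise $n$-connective cover of twisted
real $K$-theory $KO_K$. The $KO$-Pontryagin classes give a map
$\overline\vartheta_J\colon \MSpin_K\to KO_K$ for each partition $J$. Put
$n_J=4n(J)$ if the sum $n(J)$ of the parts is even, and $n_J=4n(J)-2$ if it is
odd. Throughout, sums and products over $J$ run over the partitions with no part
equal to $1$, including the empty one.

\begin{uthm}[\ref{split}]
Each $\overline\vartheta_J$ lifts to $ko_K\cov{n_J}$. There are maps
$x_i\colon \MSpin_K\to K\times\Sigma^{n_i}H\Z/2$ such that, for every choice of
lifts $\overline\theta_J$, the map
\[(\overline\theta_J,x_i)\colon \MSpin_K\longrightarrow
\prod_J ko_K\cov{n_J}\times\prod_i \big(K\times\Sigma^{n_i}H\Z/2\big)\]
is a $2$-local equivalence. It therefore induces an isomorphism of twisted
homology theories localised at $2$.
\end{uthm}

The companion result in \cite{HJ} describes the mod $2$ cohomology of the
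factors over the twisted Steenrod algebra $\uA=H^*(K)\otimes\A$, in terms of an
embedding $\varphi\colon\A(1)\to\uA$. We reprove it as well. Below,
$I_n\subset\A(1)$ is the left ideal for which $H^*(ko\cov n)=sh^n\A/\A I_n$, and
$sh^n$ raises degrees by $n$.

\begin{uthm}[\ref{cohko}]
For $n\equiv0,1,2,4 \pmod 8$, acting on the non-zero class of lowest degree gives
an isomorphism
\[sh^n\,\uA_\varphi\otimes_{\A(1)}\A(1)/I_n\longrightarrow H^*(ko_K\cov n).\]
\end{uthm}

The cases $n\equiv0,2$ are \cite[6.2.3, 6.2.4]{HJ}. The cases $n\equiv1,4$ are
Conjecture 6.2.5 there.

\begin{ucor}[\ref{cohm}]
The $\uA$-module $H^*(\MSpin_K)$ is extended from $\A(1)$ along $\varphi$.
\end{ucor}

Our proofs rest on the map
\[\mu_n\colon \MSpin_K\wedge ko\cov n\longrightarrow ko_K\cov n,\]
which exists because its source is fibrewise $n$-connective. In \cite{HJ} the
lifts $\overline\theta_J$ come from a Thom isomorphism in twisted connective
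$K$-theory. This takes a monoidal model of connective covers, pairings between
the covers, a twisted Serre spectral sequence and a limit over finite Thom
spaces. Given $\mu_n$, none of these is needed. We then compare with the
classical splitting on homotopy groups, where the choice of lifts is invisible.

The cohomology is computed by showing that $\mu_n^*$ embeds it in
$H^*(MO)\otimes H^*(ko\cov n)$, where relations can be read off. The same
observation shows that $\varphi$ is well defined. This replaces the monodromy
analysis and the Poincar\'e series count of \cite[Section 6.2]{HJ}, and the
verification of the relations of $\A(1)$ in \cite[Appendix A]{HJ}. It also makes
the second theorem independent of the first.

Several ingredients are due to Hebestreit and Joachim: the extension of the
classical characteristic classes to $BO$, the reduction to a single fibre, and
the formula for $\varphi$. They also use the Thom diagonal and a pairing like
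$\mu_n$ to check one relation in the proof of \cite[6.2.4]{HJ}. Defining the
classical maps through the Thom diagonal is standard, and Abdallah and Kamel
\cite{AK} do so in a Borel equivariant analogue for $Spin^c$. Debray and Yu
\cite{DY} obtain closely related formulae for the action of $\A(1)$ on the
$ko$-linear cohomology of twisted Thom spectra. Like \cite{HJ}, we quote the
untwisted theorems of Anderson--Brown--Peterson and Stong and do not reprove
them. From \cite{HJ} we take the definitions of the objects in the statements,
but no results.

\subsection*{Organisation of the paper}
Section 2 recalls the twisted spectra and constructs $\mu_n$. Section 3 proves
the splitting, and Section 4 computes the cohomology.

\section{Twisted spin cobordism}

We write $H=H\Z/2$, and $H^*$ for mod $2$ cohomology. A spectrum is
\emph{$n$-connective} if its homotopy groups vanish in degrees below $n$.

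\subsection{Parametrised spectra.}
A spectrum over $K$ is a functor from the $\infty$-groupoid $K$ to spectra. See
\cite[Appendix B]{ABG} for the comparison with the May--Sigurdsson model used in
\cite{HJ}. By \emph{the fibre} we mean the value at the base point. As $K$ is
connected, equivalences and $2$-local equivalences are detected on the fibre.

Sums, products, connective covers and smash products with an ordinary spectrum
are formed fibrewise. In particular, if $Y$ has $n$-connective fibre, then any
map $Y\to X$ lifts to $X\cov n$, uniquely up to homotopy. The colimit functor
$\Theta$ is left adjoint to the constant functor $E\mapsto K\times E$, so that
\[H^k(X):=[X,K\times\Sigma^kH]=H^k(\Theta X).\]
The $X$-homology of a space $B$ with twist $\zeta\colon B\to K$ is
$\pi_*\operatorname{colim}_B\zeta^*X$.

\subsection{The twisted spectra.}
Let $w\colon BO\to K$ take the fundamental classes $\iota_1,\iota_2$ to
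$w_1,w_2$, and let $B_k$ be its homotopy fibre over $k\in K$. The spectrum
$\MSpin_K$ is the fibrewise Thom spectrum: its value at $k$ is the Thom spectrum
of $B_k\to BO$. Its fibre is $\MSpin$. Since Thom spectra commute with colimits
of spaces over $BO$, we have $\Theta\MSpin_K=MO$, and the fibre maps to it by
the usual map $\MSpin\to MO$. The graphs $B_k\to B_k\times BO$ induce the Thom
diagonal
\[\Delta\colon\MSpin_K\longrightarrow\MSpin_K\wedge BO_+ .\]

Twisted $K$-theory is a spectrum $KO_K$ over $K$ with fibre $KO$, equipped with
maps
\[m\colon KO_K\wedge KO\to KO_K\qquad\text{and}\qquad
\alpha_K\colon\MSpin_K\to KO_K .\]
On the fibre these are the product of $KO$ and the Atiyah--Bott--Shapiro
orientation $\alpha$. We use nothing else about $KO_K$. These data are part of
the operator-theoretic construction in \cite[Sections 3.4, 4.1]{HJ}, and also of
the homotopical construction $KO_K=\MSpin_K\wedge_{\MSpin}KO$, so the proofs
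apply to either.

Put $\mu=m\circ(\alpha_K\wedge1)\colon\MSpin_K\wedge KO\to KO_K$.

\begin{lem}\label{mu}
The restriction of $\mu$ to $\MSpin_K\wedge ko\cov n$ lifts to a map
\[\mu_n\colon\MSpin_K\wedge ko\cov n\longrightarrow ko_K\cov n .\]
On the fibre, $\mu_n$ is left inverse to the map
$ko\cov n\to\MSpin\wedge ko\cov n$ given by the unit.
\end{lem}

\begin{proof}
The lift exists because $\MSpin\wedge ko\cov n$ is $n$-connective. As $\alpha$
is unital, the resulting self-map of $ko\cov n$ lifts the covering map
$ko\cov n\to KO$. By uniqueness of lifts it is the identity.
\end{proof}

We also need two classical facts about $w$; see \cite{Th} or
\cite[Chapter XI]{S2}.

\begin{prop}\label{sw}
The map $w^*\colon H^*(K)\to H^*(BO)$ is injective, and the restriction
$H^*(BO)\to H^*(\BSpin)$ is surjective.
\end{prop}

Indeed, by Wu's formula the polynomial generators
$\iota_1,\iota_2,Sq^1\iota_2,Sq^2Sq^1\iota_2,\dots$ of $H^*(K)$ map to
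$w_1,w_2,w_3,w_5,\dots$ modulo decomposables, and $H^*(\BSpin)$ is the quotient
of $H^*(BO)$ by the ideal that their images generate.

\section{The twisted Anderson--Brown--Peterson splitting}

\subsection{The classical splitting.}
For a partition $J=(j_1,\dots,j_s)$ let
$\pi_J=\pi_{j_1}\cdots\pi_{j_s}\in KO^0(BSO)$ be the product of the
$KO$-Pontryagin classes. Let $\vartheta_J\colon\MSpin\to KO$ be the product of
the Thom class $\alpha$ with the restriction of $\pi_J$ to $\BSpin$. The
following is \cite[Theorems 2.1, 2.2]{ABP}; see also \cite[Chapter XI]{S2}.

\begin{thm}[Anderson--Brown--Peterson]\label{abp}\leavevmode
\begin{enumerate}
\item[a)] Each $\pi_J$ lifts to a map $\Sigma^\infty BSO_+\to ko\cov{n_J}$.
\item[b)] There are lifts $\theta_J\colon\MSpin\to ko\cov{n_J}$ of the
$\vartheta_J$ and classes $z_i\in H^{n_i}(\MSpin)$, finitely many in each
degree, such that
\[(\theta_J,z_i)\colon\MSpin\longrightarrow
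\prod_J ko\cov{n_J}\times\prod_i\Sigma^{n_i}H\]
is a $2$-local equivalence.
\end{enumerate}
\end{thm}

Only finitely many factors have homotopy below any given degree, so this product
is also a sum. The same will hold for its twisted version.

\subsection{The twisted splitting.}
Adding the determinant line to a bundle defines a retraction
$r\colon BO\to BSO$. Let $\overline\vartheta_J$ be the product of $\alpha_K$
with $r^*\pi_J$, that is, the composite
\[\MSpin_K\xrightarrow{\ \Delta\ }\MSpin_K\wedge BO_+
\xrightarrow{\,1\wedge r^*\pi_J\,}\MSpin_K\wedge KO
\xrightarrow{\ \mu\ }KO_K .\]
Since $r$ is a retraction, $\overline\vartheta_J$ restricts to $\vartheta_J$ on
the fibre.

\begin{thm}\label{split}
Let $(z_i)$ be any family as in \ref{abp} b).
\begin{enumerate}
\item[i)] Each $\overline\vartheta_J$ has a lift
$\overline\theta_J\colon\MSpin_K\to ko_K\cov{n_J}$.
\item[ii)] Each $z_i$ is the restriction to the fibre of a map
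$x_i\colon\MSpin_K\to K\times\Sigma^{n_i}H$.
\item[iii)] For all choices in {\rm i)} and {\rm ii)}, the map
\[(\overline\theta_J,x_i)\colon\MSpin_K\longrightarrow
\prod_J ko_K\cov{n_J}\times\prod_i\big(K\times\Sigma^{n_i}H\big)\]
is a $2$-local equivalence. For every $\zeta\colon B\to K$ it induces an
isomorphism
\[\MSpin_*(B;\zeta)_{(2)}\cong\bigoplus_J ko\cov{n_J}_*(B;\zeta)_{(2)}
\oplus\bigoplus_i H_{*-n_i}(B;\Z/2).\]
\end{enumerate}
\end{thm}

\begin{proof}
i) By \ref{abp} a), the class $r^*\pi_J$ lifts to a map
$c\colon\Sigma^\infty BO_+\to ko\cov{n_J}$. Take
$\overline\theta_J=\mu_{n_J}\circ(1\wedge c)\circ\Delta$.

ii) Such maps $x_i$ are the elements of $H^{n_i}(MO)$. The restriction
$H^*(MO)\to H^*(\MSpin)$ is onto by \ref{sw} and the mod $2$ Thom isomorphism.

iii) On the fibre, both $\overline\theta_J$ and $\theta_J$ lift $\vartheta_J$.
As $\pi_*ko\cov{n_J}\to\pi_*KO$ is injective, they induce the same map on
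homotopy groups. Hence $(\overline\theta_J,x_i)$ induces the same map on the
homotopy groups of the fibre as $(\theta_J,z_i)$, and this is a $2$-local
isomorphism by \ref{abp} b). The last claim follows because twisted homology
commutes with sums and with localisation.
\end{proof}

\begin{rem}
Part iii) uses only the effect of $\overline\theta_J$ on the homotopy groups of
the fibre. It therefore also covers maps that are prescribed only on each finite
stage of the Thom spectrum, as in \cite[Section 5.1]{HJ}.
\end{rem}

\section{The cohomology of twisted spin cobordism}

\subsection{The twisted Steenrod algebra.}
Let $\uA$ be the graded algebra of self-maps of $K\times H$. It acts on $H^*(X)$
for every spectrum $X$ over $K$. By the K\"unneth theorem
$\uA=H^*(K)\otimes\A$, where $ka=k\otimes a$ acts as the Steenrod operation $a$
followed by multiplication with $k$. Restriction to the fibre is a surjective
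algebra map $\varepsilon\colon\uA\to\A$ with kernel $H^{>0}(K)\,\uA$. Put
\[\varphi_1=Sq^1+\iota_1,\qquad
\varphi_2=Sq^2+\iota_1Sq^1+\iota_1^2+\iota_2 .\]

For a spectrum $E$ that is bounded below and of finite type we have
\[H^*(\MSpin_K\wedge E)=H^*(MO\wedge E)=H^*(MO)\otimes H^*(E).\]
Here $\A$ acts by the Cartan formula, and $H^*(K)$ acts on the first factor
through $w^*$. Let $U\in H^0(MO)$ be the Thom class.

\begin{lem}\label{calc}
Let $y\in H^*(E)$ be homogeneous.
\begin{enumerate}
\item[i)] For $i=1,2$ we have $\varphi_i(U\otimes y)=U\otimes Sq^iy$.
\item[ii)] If $b_j\in\A$ are homogeneous and the $b_jy$ are linearly independent,
then the $b_j(U\otimes y)$ are linearly independent over $H^*(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Since $Sq^iU=w_iU$, we have
\begin{align*}
Sq^1(U\otimes y)&=w_1U\otimes y+U\otimes Sq^1y,\\
Sq^2(U\otimes y)&=w_2U\otimes y+w_1U\otimes Sq^1y+U\otimes Sq^2y.
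\end{align*}
The first line is the claim for $\varphi_1$. Adding $\iota_1$ times the first
line to the second gives the claim for $\varphi_2$.

ii) By the Cartan formula, $b_j(U\otimes y)$ is the sum of $U\otimes b_jy$ and
terms whose second factor has smaller degree. Suppose that
$\sum_jk_jb_j(U\otimes y)=0$ is a non-trivial relation, and let $d$ be the
largest degree of a $b_jy$ with $k_j\neq0$. The component of the relation in
$H^*(MO)\otimes H^d(E)$ is
\[\sum_{|b_jy|=d}w^*(k_j)U\otimes b_jy=0 .\]
Thus $w^*(k_j)=0$ for all these $j$, which contradicts \ref{sw}.
\end{proof}

Recall that $\A(1)\subset\A$ is the subalgebra generated by $Sq^1$ and $Sq^2$.

\begin{prop}\label{phi}
There is a unique algebra map $\varphi\colon\A(1)\to\uA$ with
$\varphi(Sq^i)=\varphi_i$ for $i=1,2$. The composite $\varepsilon\varphi$ is the
inclusion, so $\varphi$ is injective. Moreover
$\varphi(a)(U\otimes y)=U\otimes ay$ for all $a\in\A(1)$ and $y\in H^*(E)$.
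\end{prop}

\begin{proof}
Apply \ref{calc} to $E=H$ and $y=1\in\A$. Part ii), for a basis $(b_j)$ of $\A$,
says that no non-zero element of $\uA$ annihilates $U\otimes1$. Part i) gives
\[P(\varphi_1,\varphi_2)(U\otimes1)=U\otimes P(Sq^1,Sq^2)\]
for every non-commutative polynomial $P$. So $\varphi_1,\varphi_2$ satisfy every
relation that $Sq^1,Sq^2$ satisfy, and $\varphi$ is well defined. The other
assertions hold on generators and hence in general.
\end{proof}

We write $\uA_\varphi$ for $\uA$ with the right $\A(1)$-action given by
$\varphi$.

\subsection{The cohomology of $ko_K\cov n$.}
Define left ideals of $\A(1)$ by the following table of generators.
\[\begin{array}{c|cccc}
n\bmod 8&0&1&2&4\\ \hline
I_n&Sq^1,\ Sq^2&Sq^2&Sq^3&Sq^1,\ Sq^2Sq^3
\end{array}\]

\begin{thm}[Stong {\cite{S1}, \cite[Chapter XI]{S2}}]\label{stong}
For $n\equiv0,1,2,4\pmod 8$, the $\A$-module $H^*(ko\cov n)$ is generated by a
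class $\lambda_n$ of degree $n$ with annihilator $\A I_n$.
\end{thm}

For $n\equiv4$ one usually lists $Sq^1$ and $Sq^5$. These generate the same left
ideal of $\A$, because $Sq^2Sq^3=Sq^5+Sq^4Sq^1$. As $Sq^5\notin\A(1)$, we read
the symbol $\varphi(Sq^5)$ in \cite[6.2.5]{HJ} as $\varphi(Sq^2Sq^3)$.

We use the Leray--Hirsch theorem in the following form.

\begin{lem}\label{lh}
Let $X$ be a spectrum over $K$ whose fibre $E$ is bounded below and of finite
type. Homogeneous classes $y_j\in H^*(X)$ that restrict to a basis of $H^*(E)$
form a basis of $H^*(X)$ over $H^*(K)$.
\end{lem}

\begin{proof}
The $y_j$ define an $H$-linear map
$X\wedge H\to\prod_j(K\times\Sigma^{|y_j|}H)$. It is an equivalence on the
fibre, and so is an equivalence. The product is also a sum. Now take $H$-linear
maps into the suspensions of $K\times H$.
\end{proof}

\begin{thm}\label{cohko}
For $n\equiv0,1,2,4\pmod 8$ there is a unique non-zero class
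$\kappa_n\in H^n(ko_K\cov n)$, and $a\otimes1\mapsto a\kappa_n$ defines an
isomorphism of $\uA$-modules
\[sh^n\,\uA_\varphi\otimes_{\A(1)}\A(1)/I_n\longrightarrow H^*(ko_K\cov n).\]
\end{thm}

\begin{proof}
The fibre is $n$-connective, so restriction identifies $H^n(ko_K\cov n)$ with
the $\pi_1(K)$-invariants in $H^n(ko\cov n)=\Z/2$. The group $\Z/2$ has no
non-trivial automorphisms. Hence $\kappa_n$ exists, is unique and restricts to
$\lambda_n$. Choose homogeneous $b_j\in\A$ that represent a basis of
$\A/\A I_n$. By \ref{stong} and \ref{lh}, the $b_j\kappa_n$ form an
$H^*(K)$-basis of $H^*(ko_K\cov n)$.

Now consider the $\uA$-linear map
\[\mu_n^*\colon H^*(ko_K\cov n)\longrightarrow H^*(MO)\otimes H^*(ko\cov n).\]
By \ref{mu} the class $\mu_n^*\kappa_n$ is non-zero, so it equals
$U\otimes\lambda_n$, the only non-zero class of degree $n$. By \ref{calc} ii),
the images of the $b_j\kappa_n$ are then independent over $H^*(K)$. Thus
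$\mu_n^*$ is injective. For $a\in I_n$, Proposition \ref{phi} gives
\[\mu_n^*\big(\varphi(a)\kappa_n\big)=\varphi(a)(U\otimes\lambda_n)
=U\otimes a\lambda_n=0 .\]
So $\varphi(a)\kappa_n=0$, and the map in the statement is well defined.

Up to the shift, its source is $Q=\uA/\uA\varphi(I_n)$. Applying $\varepsilon$
shows that $Q/H^{>0}(K)Q=\A/\A I_n$. By induction on the degree, the $b_j$
therefore generate $Q$ over $H^*(K)$. Our map takes this generating family to a
basis, so it is an isomorphism.
\end{proof}

\subsection{The cohomology of $\MSpin_K$.}

\begin{cor}\label{cohm}
Every splitting as in \ref{split} induces an isomorphism of $\uA$-modules
$H^*(\MSpin_K)\cong\uA_\varphi\otimes_{\A(1)}M$, where
\[M=\bigoplus_{J,\ n(J)\text{ even}}sh^{n_J}\Z/2\ \oplus
\bigoplus_{J,\ n(J)\text{ odd}}sh^{n_J}\A(1)/\A(1)Sq^3\ \oplus\
\bigoplus_i sh^{n_i}\A(1).\]
\end{cor}

\begin{proof}
A $2$-local equivalence induces an isomorphism on $H^*$, and only finitely many
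summands contribute in each degree. We have $n_J\equiv0\pmod8$ for even $n(J)$
and $n_J\equiv2\pmod8$ for odd $n(J)$. The claim now follows from \ref{cohko}
and $H^*(K\times H)=\uA$.
\end{proof}

\begin{thebibliography}{ABG}

\bibitem[AK]{AK} H. H. Abdallah and Y. Kamel,
\emph{The homotopy fixed points of Real spin bordism}, arXiv:2511.10624.

\bibitem[ABP]{ABP} D. W. Anderson, E. H. Brown, Jr. and F. P. Peterson,
\emph{The structure of the Spin cobordism ring},
Ann. of Math. (2) \textbf{86} (1967), 271--298.

\bibitem[ABG]{ABG} M. Ando, A. J. Blumberg and D. Gepner,
\emph{Parametrized spectra, multiplicative Thom spectra and the twisted Umkehr
map}, Geom. Topol. \textbf{22} (2018), 3761--3825.

\bibitem[DY]{DY} A. Debray and M. Yu,
\emph{Adams spectral sequences for non-vector-bundle Thom spectra},
arXiv:2305.01678.

\bibitem[GL]{GL} M. Gromov and H. B. Lawson, Jr.,
\emph{The classification of simply connected manifolds of positive scalar
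curvature}, Ann. of Math. (2) \textbf{111} (1980), 423--434.

\bibitem[HJ]{HJ} F. Hebestreit and M. Joachim,
\emph{Twisted Spin cobordism and positive scalar curvature},
J. Topol. \textbf{13} (2020), 1--58. Numbering as in arXiv:1311.3164.

\bibitem[St]{St} S. Stolz,
\emph{Splitting certain $MSpin$-module spectra},
Topology \textbf{33} (1994), 159--180.

\bibitem[S1]{S1} R. E. Stong,
\emph{Determination of $H^*(BO(k,\dots,\infty),Z_2)$ and
$H^*(BU(k,\dots,\infty),Z_2)$},
Trans. Amer. Math. Soc. \textbf{107} (1963), 526--544.

\bibitem[S2]{S2} R. E. Stong,
\emph{Notes on cobordism theory}, Princeton University Press, 1968.

\bibitem[Th]{Th} E. Thomas,
\emph{On the cohomology groups of the classifying space for the stable spinor
group}, Bol. Soc. Mat. Mexicana (2) \textbf{7} (1962), 57--69.

\end{thebibliography}

\end{document}
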